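# Nonlinear phonon-bottlenecked spin relaxation in crystals of arbitrary geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the recovery of a phonon-bottlenecked spin ensemble without assuming weak or uniform excitation. Starting from kinetic equations for spins and resonant phonons, we prove that the rms depolarization never decays more slowly than the slowest weak-excitation mode, whatever the crystal shape, line shape or degree of saturation. The bottleneck time scales with $\tanh(\hbar\omega_0/2k_BT)$ with a local exponent between 1 and 3, and both limits are sharp. For a locally pumped crystal in which phonons mix, we obtain all time constants and weights in closed form. The results supply a mechanism for the pump dependence recently observed in Er$^{3+}$:CaWO$_4$ and bound the reset time of spin-based quantum memories.

---

Rare-earth spin ensembles coupled to superconducting resonators are being developed as microwave quantum memories and as transducers to telecom photons [1, 2]. They operate at millikelvin temperatures, where erbium spins in CaWO$_4$ remain coherent for more than 20 ms [3]. Efficient absorption calls for high doping, and the control pulses drive part of the crystal far from equilibrium. The repetition rate of such a device therefore depends on how a dense and unevenly excited ensemble returns its energy to the cryostat.

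At these temperatures spins relax by emitting resonant phonons, which may be reabsorbed before they escape. This is van Vleck's phonon bottleneck (PB) [4]. Faughnan and Strandberg described it with one spin reservoir and one phonon reservoir [5], a model whose nonlinear solution was recently revisited by Bramwell [6]. Its weak-excitation limit is the Scott–Jeffries law [7],

$$T_1=T_{1D}^0P+T_{1b}^0P^2,\qquad P=\tanh\frac{\hbar\omega_0}{2k_BT}.\tag{1}$$

Later work added general line shapes [8], spatial phonon transport [9] along the lines of radiation trapping [10, 11], and spin–phonon coherence [12]. Saturation has also been studied for trapped light, by approximate and numerical methods [13]. The PB has been seen in Er$^{3+}$:Y$_2$SiO$_5$ [14], and Rajendran *et al.* have now detected it in Er$^{3+}$:CaWO$_4$ with nanowatt pumps [15]. They fit Eq. (1) to the slowest component of a multi-exponential recovery. The fit needs a coefficient $T_{1b}^0$ that grows with pump duration, and the weights of the components were left unexplained. The two-reservoir model cannot account for this trend, since there stronger saturation shortens the decay.

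In this Letter, we replace Eq. (1) by three results that we have not found in earlier work. The first is a bound on the nonlinear recovery in any geometry. The second is the sharp range of temperature exponents that a PB can produce. The third is an exact solution for local pumping and local detection, in which the pump dependence is derived rather than fitted. The work is theoretical, and the comparison with experiment uses only numbers reported in Ref. [15]. Proofs are in the supplementary information.

We divide the spins into packets $i$, each containing $N_i$ spins of common polarization $p_i$. The resonant phonons are divided into cells $k$ by position, direction, branch and frequency, with occupation $n_k$. The subdivision is finite but arbitrarily fine. Departures from equilibrium are measured by $s_i=1-p_i/P$ and $u_k=2P(n_k-n_T)$, where $n_T$ is the thermal occupation. Saturation corresponds to $s_i=1$. The kinetic equations are

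$$N_i\dot s_i=-\frac1P\sum_k w_{ik}\big[s_i-(1-s_i)u_k\big]-\sum_jW_{ij}(s_i-s_j)+N_ir_i(1-s_i),\tag{2a}$$

$$(Lu)_k=P\sum_iw_{ik}\big[s_i-(1-s_i)u_k\big].\tag{2b}$$

Here $w_{ik}\ge0$ are spontaneous emission rates, with $\sum_kw_{ik}=\gamma N_i$ and $\gamma=1/T_{1D}^0$. The flip-flop rates are $W_{ij}=W_{ji}\ge0$, and $r_i\ge0$ is the pump rate. The matrix $L$ describes phonon propagation, scattering, mode conversion and escape to the bath. We require that transport and emission be reciprocal (Sec. S1) and that the packets form one connected network. The bare direct-process time is $T_{1D}=P/\gamma$.

Equations (2) rest on two standard approximations. Spin–phonon coherences are dropped, which requires broadening that exceeds the collective coupling [12], or equivalently a phonon absorption rate well below the linewidth $\Gamma_{\rm inh}$. The phonons are also taken to follow the spins adiabatically. In Ref. [15], the absorption rate is about $5\times10^5\ \mathrm{s^{-1}}$, against $\Gamma_{\rm inh}\approx2\times10^8\ \mathrm{s^{-1}}$, and the spins evolve over milliseconds to seconds. Both conditions are thus well met.

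The phonons can be eliminated without further approximation. Define

$$A(s)=\mathrm{diag}\Big(\sum_iw_{ik}(1-s_i)\Big),\qquad G=[L+PA(s)]^{-1},$$

and set $K=wGw^{\mathsf T}$ and $e=wGL\mathbf 1$, where $\mathbf 1$ is the vector of ones. With the pump off, Eqs. (2) become

$$N_i\dot s_i=-\sum_j\big[W_{ij}+K_{ij}(s)\big](s_i-s_j)-\frac{e_i(s)}{P}\,s_i .\tag{3}$$

Phonon exchange thus acts exactly as an additional flip-flop process, accompanied by a leak to the bath. The matrix $K$ is symmetric, and every $K_{ij}$ and $e_i$ is nondecreasing in every component of $s$. Saturation makes the crystal more transparent, and so strengthens all links of the network at once.

This structure gives our first result. Let $T_\infty$ be the longest time constant of Eq. (3) linearized about equilibrium, and let $\langle\cdot\rangle$ denote the average over all spins. For every initial state with $0\le s_i\le1$ and all $t\ge0$,

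$$\boxed{\;\langle s\rangle_0\,e^{-t/T_{1D}}\;\le\;\langle s\rangle_t\;\le\;\langle s^2\rangle_t^{1/2}\;\le\;\langle s^2\rangle_0^{1/2}\,e^{-t/T_\infty}.\;}\tag{4}$$

Neither rate can be improved. The left one is the initial rate of a fully saturated crystal. The right one is reached at late times, when

$$s_i(t)\sim a\,\varphi_i\,e^{-t/T_\infty}\tag{5}$$

with a positive profile $\varphi$ fixed by the sample. The amplitude $a>0$ is nondecreasing in pump power and duration, while $T_\infty$ depends on neither. A longer pump can therefore raise the weight of the slowest decay but cannot change its time constant. Moreover, waiting $T_\infty\ln(1/\delta)$ brings the rms depolarization below $\delta$ after any saturating drive.

We next consider the temperature dependence of the bottleneck time $T_{1b}\equiv T_\infty-T_{1D}$. We take $w$ and $L$ to be independent of temperature. We also take flip-flops to be fast within each packet, which may span the whole line, and negligible between packets. For any two temperatures with polarizations $P$ and $\lambda P$, where $\lambda\ge1$,

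$$\boxed{\;\lambda\;\le\;\frac{T_{1b}(\lambda P)}{T_{1b}(P)}\;\le\;\lambda^3 .\;}\tag{6}$$

The exponent $\nu=d\ln T_{1b}/d\ln P$ thus lies between 1 and 3. If $L$ is symmetric, as for diffusive or fully mixed phonons, it lies between 1 and 2. All these limits are sharp. The known values $\nu=2$ for a single reservoir, $3/2$ for a strongly trapped Lorentzian line and $3$ for diffusion by repeated reabsorption [7–11] are special cases. Hence a PB need not follow $P^2$, but a correction steeper than $P^3$ or flatter than $P$ cannot be a PB of this kind.

To describe the experiment we now specialize to phonons that spread through the crystal before they are absorbed or lost. At 28 MHz linewidth, the parameters of Ref. [15] give an absorption length of 5.5 mm, compared with a thickness $d=0.2$ mm. Mixing is therefore accurate across the plate and is an idealization along it. We assume fast spectral diffusion and first take a flat line of width $\Gamma_{\rm inh}$. The bottleneck factor is

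$$\sigma=\frac{P\gamma\,c\,\tau_{\rm ph}}{\rho\,\Gamma_{\rm inh}},\qquad \rho=\frac{3\omega_0^2}{2\pi^2v^3},$$

where $c$ is the spin concentration, $v$ the sound speed and $\tau_{\rm ph}$ the phonon escape time. Then $T_{1b}=\sigma T_{1D}$, as in Eq. (1).

The resonator measures a local average $S=\sum_ih_is_i$, with $h_i\ge0$ and $\sum_ih_i=1$. This differs from the crystal average $m=\langle s\rangle$. For any initial profile,

$$\boxed{\;S(t)=m(t)+\Delta(t)\left[\frac{m(t)}{m_0}\right]^{1+\sigma},\;}\qquad \frac{t}{T_{1D}}=(1+\sigma)\ln\frac{m_0}{m}-\sigma(m_0-m).\tag{7}$$

Here $m_0=m(0)$, and $\Delta(t)$ is the contrast $S-m$ that would be observed if only flip-flops acted. The equation for $m$ is that of Refs. [5, 6]. The second term in $S$ is absent from the two-reservoir model, and it dominates for a local pump. Section S4 extends the solution to any line shape.

When flip-flops between packets are negligible, $\Delta=S(0)-m_0$ is constant. The signal is then a sum of exponentials with rates $j/T_\infty$ ($j\ge1$) and $1/T_{1D}+j/T_\infty$ ($j\ge0$), whose weights are given in Eq. (S10). The slowest has weight

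$$a=m_0\exp\!\Big(-\frac{\sigma m_0}{1+\sigma}\Big).\tag{8}$$

If the detected spins start saturated, the area under the recovery curve is

$$\int_0^\infty S\,dt=T_{1D}^0P+T_{1b}^0P^2\;\frac{m_0\,(1+\sigma-\sigma m_0/2)}{2+\sigma}.\tag{9}$$

This is the counterpart of Eq. (1) at arbitrary excitation. The last factor increases from 0 to $1/2$ as $m_0$ goes from 0 to 1. A very small saturated spot shows no bottleneck even when $\sigma$ is large, because its phonons are reabsorbed outside the detection volume.

The pump duration enters through $m_0$. Suppose the pump holds a fraction $F$ of the spins saturated. Its phonons then depolarize the remaining spins, and $m_0$ rises from $F$ towards $m_*=(1+\sigma)F/(1+\sigma F)$ according to

$$\frac{t_{\rm pump}}{T_{1D}}=\frac{1+\sigma}{(1+\sigma F)^2}\ln\frac{m_*-F}{m_*-m_0}+\frac{\sigma(m_0-F)}{1+\sigma F}.\tag{10}$$

Even at fixed $F$, a long pump can raise $m_0$ by a factor approaching $1+\sigma$. The effect disappears for $\sigma\ll1$.

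These trends agree with Ref. [15], which finds pump dependence at 254 mT and none at 38 mT, where $\sigma$ is small. With $T_{1D}^0=1.2$ s, the reported $T_{1b}^0$ is $0.25$ s for a 10 ms pump. For a longer pump it is $0.9\pm0.1$ s and $1.95\pm0.2$ s, at linewidths of $28\pm3$ and $14\pm2$ MHz. Energy conservation shows why the short pump reveals so little. At 2.5 nW and 4.44 GHz it delivers $8.5\times10^{12}$ photons, while the plate holds $10^{14}$ spins per mm$^2$. At base temperature this limits $a\le m_0\lesssim0.17\ \mathrm{mm^2}/\text{(plate area)}$.

For $S(0)\ge m_0$ all weights in Eq. (S10) are positive, so a decay time read from the slope over any finite window underestimates $T_\infty$. We therefore treat the long-pump values as lower estimates. They give $\tau_{\rm ph}\approx1.4$ and $1.5\ \mu$s for a flat line, or about $6$ and $9\ \mu$s for a Lorentzian, compared with $d/v=67$ ns. The two linewidths also test Eq. (6), because $T_{1b}/T_{1D}$ depends on $c$, $P$ and $\Gamma_{\rm inh}$ only through $cP/\Gamma_{\rm inh}$. If the thermal contact was the same in both cooldowns, they give $\nu=2.1\pm0.4$. This is inside the allowed range, but it does not separate the flat line ($\nu=2$) from the Lorentzian ($\nu\approx1.75$ over the same interval).

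Finally, Ref. [15] reports a component near 0.3 s, faster than $T_{1D}$, and suggests a phonon avalanche as one possible origin. An avalanche requires inversion [16]. After saturation $u_k\ge0$, so by Eq. (2a) no packet loses its excitation to phonons faster than $1/T_{1D}$. Flip-flop transport remains possible, as does the nonlinearity of the readout. On resonance, the normalized change in transmitted field is $Y=S/[1+C(1-S)]$, where $C$ is the ratio of spin-induced to bare resonator loss. It starts to decay in a time $T_{1D}/(1+C)$. The reported couplings allow $C\lesssim4$, and hence times as short as 0.25 s. Deciding whether this is the observed component would require refitting the raw traces, which we have not done.

In summary, we have mapped the nonlinear phonon bottleneck onto an exchange network whose links only strengthen under saturation. One pump-independent time then bounds the entire recovery in any geometry, and the temperature exponent of its bottleneck part is confined between 1 and 3. For mixed phonons, the fraction of the whole crystal that has been depolarized sets the visible strength of the bottleneck. Equations (8)–(10) can be tested by varying the plate area at fixed pump energy. They also imply that a memory which appears free of the bottleneck in a single shot can develop one under repeated operation.

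---

# Supplementary Information

## S1. Kinetic model

The excited fraction of packet $i$ is $(1-p_i)/2$. Since $2n_k+1=(1+u_k)/P$, its net emission into cell $k$ is

$$w_{ik}\Big[\tfrac{1-p_i}{2}(n_k+1)-\tfrac{1+p_i}{2}\,n_k\Big]=\frac{w_{ik}}2\big[s_i-(1-s_i)u_k\big].$$

Subtracting this from the spins gives the first term of Eq. (2a). Equating its sum over $i$ to the phonon outflow $[L(n-n_T)]_k$ gives Eq. (2b).

Transport has the form

$$(Lu)_k=\epsilon_ku_k+\sum_l\Lambda_{kl}(u_k-u_l).$$

Here $\Lambda_{kl}\ge0$ is the flux of modes from cell $l$ to cell $k$, and $\epsilon_k\ge0$ is the flux from the bath, so $L\mathbf 1=\epsilon$. We assume that every cell is connected to the bath through some chain of such fluxes. For $0\le s_i\le1$, the Neumann series of $L+PA(s)$ about its diagonal then converges. Thus $G$ has nonnegative entries and $G\epsilon$ has positive entries.

Let $J$ be the permutation that reverses the propagation direction. Reciprocity means

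$$L^{\mathsf T}=JLJ,\qquad wJ=w.\tag{S1}$$

The first relation is time reversal for elastic waves. The second holds because linearly polarized sound waves with opposite wave vectors produce the same strain up to a phase. It follows that $JAJ=A$ and $G^{\mathsf T}=JGJ$, so $K=K^{\mathsf T}$.

Equation (2b) gives $u=PGw^{\mathsf T}s\ge0$, and hence $wu=PKs$. Applying $wG$ to the identity $(L+PA)\mathbf 1=\epsilon+Pw^{\mathsf T}(\mathbf 1-s)$ yields the sum rule

$$\gamma N_i=e_i+P\sum_jK_{ij}(1-s_j).\tag{S2}$$

Therefore

$$\sum_kw_{ik}\big[s_i-(1-s_i)u_k\big]=e_is_i+P\sum_jK_{ij}\big[s_i(1-s_j)-(1-s_i)s_j\big].$$

The last bracket equals $s_i-s_j$, which proves Eq. (3). For $s'\ge s$ componentwise,

$$G(s')-G(s)=P\,G(s')\,[A(s)-A(s')]\,G(s)\tag{S3}$$

is a product of matrices with nonnegative entries. Hence $K_{ij}$ and $e_i$ are nondecreasing in $s$.

## S2. Recovery bounds

The box $0\le s_i\le1$ is invariant under Eqs. (2), because $\dot s_i\ge0$ at $s_i=0$ and $\dot s_i<0$ at $s_i=1$. Define $\|y\|^2=\sum_iN_iy_i^2$ and

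$$Q_s[y]=\frac12\sum_{ij}\big[W_{ij}+K_{ij}(s)\big](y_i-y_j)^2+\frac1P\sum_ie_i(s)\,y_i^2 .$$

The linearized problem is symmetric, so $1/T_\infty=\min_{\|y\|=1}Q_0[y]$. This is positive because every $e_i>0$. By Eq. (S3), $Q_s\ge Q_0$. Multiplying Eq. (3) by $s_i$ and summing gives

$$\frac12\frac{d}{dt}\|s\|^2=-Q_s[s]\le-Q_0[s]\le-\frac{\|s\|^2}{T_\infty},\tag{S4}$$

which is the right inequality in Eq. (4). The middle one is the Cauchy–Schwarz inequality. For the left one, sum Eq. (3) over $i$. The exchange terms cancel, and Eq. (S2) gives $e_i\le\gamma N_i$, so $d\langle s\rangle/dt\ge-\langle s\rangle/T_{1D}$. Equality holds at $s=\mathbf 1$.

Equation (S4) survives two extensions. The flip-flop rates may depend on time or state, provided they stay at or above those used to define $T_\infty$, and $W=0$ is always an admissible choice. Packets may also be inverted, provided $G(s)$ exists and stays nonnegative, that is, below the avalanche threshold.

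To prove Eq. (5), take $W$ constant and $s(0)\ne0$, and write Eq. (3) as $\dot s=-Rs+O(\|s\|^2)$. The matrix $R$ is self-adjoint for the weighted norm and irreducible, with nonpositive off-diagonal entries. By the Perron–Frobenius theorem its lowest eigenvalue $1/T_\infty$ is simple, with an eigenvector $\varphi>0$ that we normalize to $\langle\varphi^2\rangle=1$. Since $s\ge0$, the projection $\alpha=\langle\varphi s\rangle$ is at least a constant times $\|s\|$. Thus

$$\frac{d}{dt}\ln\!\big(\alpha\,e^{t/T_\infty}\big)=O(\|s\|).$$

The right side is integrable by Eq. (S4), so $\alpha e^{t/T_\infty}$ tends to a limit $a$ with $0<a<\infty$. The component orthogonal to $\varphi$ has decay rates strictly above $1/T_\infty$ and a source of order $e^{-2t/T_\infty}$. It is therefore $o(e^{-t/T_\infty})$.

For the pump dependence, note that $u=PG(s)w^{\mathsf T}s$ is nondecreasing in $s$. Equation (2a) then gives $\partial\dot s_i/\partial s_j\ge0$ for $j\ne i$, and also $\partial\dot s_i/\partial r_i\ge0$. By Kamke's comparison theorem [17], such a system preserves the componentwise ordering of initial states and of pump rates. Under a constant pump starting from $s=0$, we have $s(t')\ge s(0)$ for every $t'\ge0$, and hence $s(t+t')\ge s(t)$. A longer or stronger pump therefore leaves a larger state. The ordering persists during recovery and passes to the limit $a$.

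## S3. Temperature dependence

Set $W=0$, and write $A=A(0)$ and $K=K(0)$. Equation (S2) gives $Q_0[y]=\gamma\|y\|^2/P-y^{\mathsf T}Ky$. Hence

$$T_{1b}=T_{1D}\frac{\chi}{1-\chi},\qquad \chi=\max_{\|y\|=1}\chi_y,\qquad \chi_y=\frac P\gamma\,y^{\mathsf T}Ky.\tag{S5}$$

We may assume all $A_{kk}>0$, since cells without spins follow by continuity in $w$. Put $\tilde L=A^{-1/2}LA^{-1/2}$ and $\xi=(\gamma A)^{-1/2}w^{\mathsf T}y$. Then $\chi_y=P\,\xi^{\mathsf T}(P+\tilde L)^{-1}\xi$. The vector $\xi$ is even under $J$ and independent of $P$. By the Cauchy–Schwarz inequality,

$$|\xi|^2=\sum_k\frac{(\sum_iw_{ik}y_i)^2}{\gamma A_{kk}}\le\frac1\gamma\sum_{ik}w_{ik}y_i^2=1 .$$

We split phonon space into parts even and odd under $J$, as in the even-parity formulation of neutron transport [18]. Equation (S1) gives

$$\tilde L=\begin{pmatrix}H_+&-B^{\mathsf T}\\ B&H_-\end{pmatrix}$$

with symmetric $H_\pm$. The matrix $L+L^{\mathsf T}$ has nonpositive off-diagonal entries and row sums $\epsilon+J\epsilon\ge0$. It is therefore positive semidefinite, and so are $H_\pm$. Eliminating the odd block gives

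$$\chi_y=\xi^{\mathsf T}[1+Z(P)]^{-1}\xi,\qquad Z(P)=\frac{H_++B^{\mathsf T}(P+H_-)^{-1}B}{P}.$$

In the sense of quadratic forms, $Z$ is nonincreasing in $P$, while

$$P^2Z=PH_++B^{\mathsf T}\frac{P}{P+H_-}B$$

is nondecreasing. With $\mu=\lambda^2$ we thus have

$$Z(P)/\mu\le Z(\lambda P)\le Z(P).\tag{S6}$$

If $L$ is symmetric then $B=0$, and Eq. (S6) holds with $\mu=\lambda$.

Matrix inversion reverses these inequalities. Also, $(1+Z/\mu)^{-1}=\psi\big((1+Z)^{-1}\big)$, where

$$\psi(x)=\frac{\mu x}{1+(\mu-1)x}$$

is increasing and concave, with $\psi(0)=0$. Apply Jensen's inequality to the spectral weights of $\xi$, placing the missing weight $1-|\xi|^2$ at $x=0$. This gives

$$\chi_y(P)\le\chi_y(\lambda P)\le\psi\big(\chi_y(P)\big).\tag{S7}$$

The same inequalities hold after maximizing over $y$. Since $\psi/(1-\psi)=\mu x/(1-x)$, the ratio $\chi/(1-\chi)$ grows by a factor between 1 and $\mu$. Multiplying by $T_{1D}\propto P$ proves Eq. (6), and its stronger form for symmetric $L$.

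A weaker statement holds for finite, temperature-independent $W$. Because $1-\psi(x)\ge(1-x)/\mu$, Eq. (S7) shows that the phonon part of $Q_0$ is multiplied by a factor between $\lambda^{-3}$ and $\lambda^{-1}$. The flip-flop part is unchanged, so $1\le T_\infty(\lambda P)/T_\infty(P)\le\lambda^3$.

Three examples establish sharpness.

- Let one packet emit equally into two uncoupled cells, with $\epsilon_1\to\infty$ and $\epsilon_2\to0$. Then $\chi\to1/2$ and $T_{1b}\to T_{1D}$, so $\nu\to1$.
- One packet and one cell give Eq. (1), so $\nu=2$.
- Take the continuum limit of a chain with two counterpropagating phonon streams and optical length $\ell\propto P$. In terms of optical depth $\zeta$, the streams obey $\pm\,du_\pm/d\zeta=y-u_\pm$ and vanish where they enter. Their mean satisfies $\bar u-\bar u''=y$, with $\bar u'=\mp\bar u$ at $\zeta=\pm\ell/2$. The slowest mode is $\cos k\zeta$, with $k\tan(k\ell/2)=1$ and $\chi=1/(1+k^2)$. Thus $T_{1b}=T_{1D}/k^2\sim T_{1D}\ell^2/\pi^2$ for large $\ell$, so $\nu\to3$.

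Lastly, suppose the line changes width at fixed shape and transport is independent of frequency across it. Then $L\propto\Gamma_{\rm inh}$ and $w\propto c$, so $\chi$ depends only on $cP/\Gamma_{\rm inh}$. It follows that $\nu=1-\partial\ln T_{1b}/\partial\ln\Gamma_{\rm inh}$, the relation used in the main text.

## S4. Local excitation

In the mixed limit, each phonon cell is a frequency bin $\delta\omega$ filling the crystal volume $V$, and each packet spans the normalized line $f(\omega)$. Then $w_{ik}=\gamma N_if(\omega_k)\delta\omega$, and $L$ is diagonal with entries $V\rho\,\delta\omega/\tau_{\rm ph}$. Equation (2b) gives

$$u(\omega)=\frac{\sigma(\omega)\,m}{1+\sigma(\omega)(1-m)},\qquad \sigma(\omega)=\frac{P\gamma c\,\tau_{\rm ph}f(\omega)}{\rho}.$$

Define the escape probability and the mean phonon field,

$$\eta(m)=\int\frac{f(\omega)\,d\omega}{1+\sigma(\omega)(1-m)},\qquad U=\int fu\,d\omega .$$

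They satisfy $(1-m)U=m(1-\eta)$. Apart from flip-flops, each packet obeys $T_{1D}\dot s_i=-s_i+(1-s_i)U$. Flip-flops conserve $m$, so averaging gives

$$T_{1D}\dot m=-\eta(m)\,m.\tag{S8}$$

The differences $s_i-m$ obey the linear flip-flop equation with an extra damping rate $(1+U)/T_{1D}$. This rate is the same for all packets and therefore factors out. Using $1+U=(1-\eta m)/(1-m)$ and Eq. (S8), we find

$$S=m+\Delta(t)D,\qquad D=\exp\!\Big[-\int_m^{m_0}\frac{1/\eta(x)-x}{x(1-x)}\,dx\Big].\tag{S9}$$

For a flat line, $1/\eta=1+\sigma(1-m)$ and the integrand is $(1+\sigma)/x$. This proves Eq. (7).

For a Lorentzian of full width $\Gamma_{\rm inh}$, we have $1/\eta=z\equiv\sqrt{1+\sigma_L(1-m)}$ with $\sigma_L=2\sigma/\pi$. Writing $z_0=z(m_0)$ and $z_\infty=\sqrt{1+\sigma_L}$, the integrals give

$$\frac t{T_{1D}}=\Big[z_\infty\ln\frac{z_\infty+x}{z_\infty-x}-2x\Big]_{x=z_0}^{x=z},\qquad D=\Big(\frac{1+z}{1+z_0}\Big)^2e^{-2(z-z_0)-t/T_{1D}} .$$

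Here $T_\infty=T_{1D}\sqrt{1+\sigma_L}$, which we used for the Lorentzian estimates in the main text. All estimates take $c=5\times10^{17}\ \mathrm{cm^{-3}}$ and $v=3000$ m/s from Ref. [15], so that $c/\rho\Gamma_{\rm inh}=6.5\times10^5$ at 28 MHz.

Return to the flat line and set $q=\sigma/(1+\sigma)$. With $x=qm$ and $a$ from Eq. (8), Eq. (7) reads $xe^{-x}=qa\,e^{-t/T_\infty}<1/e$. For $x<1$ and $\beta>0$, Lagrange inversion gives [19]

$$x^\beta=\sum_{j\ge0}\frac{\beta(\beta+j)^{j-1}}{j!}\,(xe^{-x})^{\beta+j}.$$

Taking $\beta=1$ and $\beta=1+\sigma$ yields

$$S(t)=\sum_{j\ge1}\frac{(jq)^{j-1}a^j}{j!}\,e^{-jt/T_\infty}+\Delta\,e^{-\sigma m_0}\sum_{j\ge0}\frac{(1+\sigma)(1+\sigma+j)^{j-1}(qa)^j}{j!}\,e^{-t/T_{1D}-jt/T_\infty}.\tag{S10}$$

For constant $\Delta\ge0$ every weight is nonnegative, so $\ln S$ is convex and $-S/\dot S$ increases towards $T_\infty$.

The same holds for the transmitted field. On resonance the transmission is $1-\kappa_c/\kappa$, with coupling loss $\kappa_c$, bare total loss $\kappa_0\ge\kappa_c$ and $\kappa=\kappa_0[1+C(1-S)]$. Its normalized change is $Y=S/[1+C(1-S)]$, a power series in $S$ with nonnegative coefficients. To bound $C$ we use $g_{\rm ens}/2\pi=4.8$ MHz at 300 mK [15], where $P=0.34$. At $P\approx1$ the spin-induced loss $4g_{\rm ens}^2/\Gamma_{\rm inh}$ is then about $2\pi\times10$ MHz, against $\kappa_c=2\pi\times2.5$ MHz.

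For Eq. (9), substitute $dt=-T_{1D}(1+\sigma-\sigma m)\,dm/m$ to obtain

$$\int_0^\infty m\,dt=T_{1D}\Big[(1+\sigma)m_0-\frac{\sigma m_0^2}2\Big],\qquad \int_0^\infty D\,dt=T_{1D}\Big[1-\frac{\sigma m_0}{2+\sigma}\Big].$$

Adding the first integral to $(1-m_0)$ times the second gives the result.

For Eq. (10), hold a fraction $F$ of the spins at $s_i=1$ and start the rest in equilibrium, with $W=0$. Summing over the unpumped packets gives

$$T_{1D}\dot m=-(m-F)+(1-m)U=F-\eta m .$$

For the flat line the right side equals $\eta\,(1+\sigma F)(m_*-m)$. Since $1/\eta=(1+\sigma)/(1+\sigma F)+\sigma(m_*-m)$, integration from $F$ to $m_0$ gives Eq. (10).
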